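\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nm}{\operatorname{nm}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\gam}{\gamma}

\begin{document}

\title{The ferromagnetic Potts model on expanders: a short proof via percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap proved that the ferromagnetic Potts model admits efficient approximate counting and sampling on $d$-regular graphs with very weak expansion, provided that the number of colors is at least a fixed power of $d$ and the temperature is bounded away from the order-disorder threshold. We give a short and elementary proof of their theorem, with the explicit condition $q\ge d^{21}$.

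A percolation argument bounds the number of connected sets with a given edge-boundary, and one induction turns this bound into all the estimates needed at low temperature. The proof uses no containers, no extremal inequalities for partition functions and no cluster expansion.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices. For a coloring $\sigma:V\to[q]$, let $m(\sigma)$ count the monochromatic edges. The \emph{ferromagnetic Potts model} at inverse temperature $\beta>0$ has partition function and Gibbs measure
\[
Z_G(q,\beta)=\sum_{\sigma:V\to[q]}e^{\beta m(\sigma)},
\qquad
\mu_{G,q,\beta}(\sigma)=\frac{e^{\beta m(\sigma)}}{Z_G(q,\beta)}.
\]
For $d,q\ge3$, approximating $Z_G(q,\beta)$ on graphs of maximum degree $d$ is \#BIS-hard~\cite{GSVY16} once $\beta$ exceeds the \emph{order-disorder threshold}
\[
\beta_o=\ln\frac{q-2}{(q-1)^{1-2/d}-1}.
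\]
Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap~\cite{CDF+24} showed that when $q$ is polynomially large in $d$, expansion as weak as that of the hypercube makes the problem tractable on both sides of $\beta_o$. This paper gives a simpler proof of their result.

\subsection{Our results}

For $A\subseteq V$, write $e_A$ for the number of edges inside $A$, and $\nabla_A$ for the number of edges between $A$ and $V\setminus A$. We call $A$ \emph{connected} if it is nonempty and $G[A]$ is connected. The graph $G$ is an \emph{$\eta$-expander} if $\nabla_A\ge\eta|A|$ whenever $|A|\le n/2$.

Given $\delta\in(0,1)$, an \emph{FPTAS} deterministically computes a \emph{$\delta$-relative approximation} of $Z$, meaning a number $\hat Z$ with $|Z/\hat Z-1|\le\delta$. A \emph{polynomial-time sampling scheme} outputs a coloring whose law is within total variation distance $\delta$ of the Gibbs measure. Both must run in time polynomial in $n$ and $1/\delta$. As usual, $d$, $q$ and $e^\beta$ are constants and we count arithmetic operations.

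The following is \cite[Theorem~1]{CDF+24}, with $21$ in place of an unspecified absolute constant.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is a $d_0(\eps)$ with the following property. Let $d\ge d_0(\eps)$ and $q\ge d^{21}$ be integers, and let $\beta>0$ lie outside $((1-\eps)\beta_o,(1+\eps)\beta_o)$. Then $Z_G(q,\beta)$ has an FPTAS, and $\mu_{G,q,\beta}$ has a polynomial-time sampling scheme, both on $d$-regular $2$-expanders and on triangle-free $d$-regular $1$-expanders.
\end{theorem}

We also recover the running times of~\cite{CDF+24}: $(n/\delta)^{O(\ln d)}$ at high temperature, and $(n/\delta)^{O_\eps(d/\eta)}$ at low temperature on $\eta$-expanders.

The combinatorial input is the next inequality, which assumes neither expansion nor regularity.

\begin{theorem}\label{thm:enum}
Let $G$ have minimum degree at least $d\ge4$. Then for every vertex $v$,
\[
\sum_{\substack{A\ni v\\ A\text{ connected}}}d^{-(2|A|+4\nabla_A)/d}\le1 .
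\]
\end{theorem}

If $G$ is also an $\eta$-expander, it follows that $v$ lies in at most $d^{(4+2/\eta)b/d}$ connected sets $A$ with $|A|\le n/2$ and $\nabla_A=b$. This is an explicit form of the container-type bound \cite[Theorem~3]{CDF+24}.

\subsection{An overview of techniques}

We keep the two polymer models used in~\cite{CDF+24} and replace their analysis.

\textbf{Low temperature.} The original proof has four components:
\begin{enumerate}
\item a container argument, combined with Karger's bound on the number of small cuts~\cite{Kar93}, to count polymers;
\item the clique and biclique inequalities of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ20}, to bound polymer weights;
\item a multi-stage random contraction argument, to discard colorings with no majority color;
\item a large deviation estimate, to remove a global constraint on the polymers.
\end{enumerate}
Theorem~\ref{thm:enum} replaces (1). It holds because each summand is a lower bound on the probability that $A$ is the cluster of $v$ in one fixed bond percolation. We then replace (2), (3) and (4) by a single induction, Lemma~\ref{lem:frag}. Its idea is to charge half of the cost of each non-monochromatic edge to each of the two monochromatic components that it joins. The same argument serves both classes of graphs.

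\textbf{High temperature.} As in~\cite{CDF+24}, we pass to the random cluster representation and count spanning trees. The observation that $k$ vertices span at most $(k-1)(d+1)/2$ edges reduces the calculation to one series.

In both regimes the polymer weights are nonnegative. A truncated recursion therefore suffices for the algorithms, in place of the Koteck\'y--Preiss theorem~\cite{KP86} and the cluster expansion. Apart from textbook probability, the only result we quote without proof is Mantel's theorem.

\subsection{Related work}

Polymer models were brought into approximate counting by Helmuth, Perkins and Regts~\cite{HPR20}. The low-temperature model below is due to Jenssen, Keevash and Perkins~\cite{JKP20}, and the high-temperature model appears in~\cite{BCH+20,CDK+20,HJP23}. From~\cite{CDF+24} we take the condition~\eqref{eq:cut} on nontrivial cuts, and the idea of treating single-vertex components separately from larger ones. The recursion in Section~\ref{sec:prelim} goes back to Gruber and Kunz~\cite{GK71}, and truncating such recursions is the correlation decay method of Weitz~\cite{Wei06} and Bandyopadhyay and Gamarnik~\cite{BG08}. We claim no novelty for that section.

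The proof of Theorem~\ref{thm:enum} combines three known ideas. Counting sets through their probability of being a percolation cluster is Kesten's method for lattice animals~\cite{Kes82}; Easo, Severo and Tassion~\cite{EST25} count minimal cutsets in a similar spirit. A differential inequality for the expected number of components in continuous-time random contraction was used by Gupta, Lee and Li~\cite{GLL20}. The last step is sprinkling, as in~\cite{AKS82}. What we add is to run the contraction \emph{inside} the set being counted, where the boundary appears only as an additive error.

We know of no other proof of Theorem~\ref{thm:main}. Among recent papers, Narang~\cite{Nar26} treats graphs of low threshold rank at sufficiently large $\beta$, and Galanis and \v{S}tefankovi\v{c}~\cite{GS26} treat random regular graphs at all temperatures. Tang and Zhang~\cite{TZ26} apply \cite[Theorem~3]{CDF+24} to the random cluster model with $q<1$.

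\subsection{Organization}

Section~\ref{sec:prelim} gives the algorithm for polymer models and reduces Theorem~\ref{thm:main} to two propositions. Section~\ref{sec:low} proves the low-temperature proposition using Theorem~\ref{thm:enum}, whose proof is in Section~\ref{sec:enum}. Section~\ref{sec:high} proves the high-temperature proposition.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ has maximum degree at most $d$. We use two simple facts.

First, a vertex $v$ lies in at most $(4d)^{k-1}$ subtrees of $G$ with $k$ vertices. Indeed, a depth-first traversal from $v$ has at most $4^{k-1}$ patterns of forward and backward steps, and each of its $k-1$ forward steps has at most $d$ choices. This encoding also lists the connected $k$-sets containing $v$ in time $(4d)^k\poly(n)$.

Second, if $x$ and $y$ are nonzero nonnegative vectors, then the triangle inequality gives
\begin{equation}\label{eq:tv}
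d_{\mathrm{TV}}\left(\frac{x}{\|x\|_1},\frac{y}{\|y\|_1}\right)\le\frac{\|x-y\|_1}{\|x\|_1}.
\end{equation}

\subsection{Polymer models}

A \emph{polymer model} consists of a family $\cP$ of connected vertex sets, called \emph{polymers}, with weights $w_\gam\ge0$. Each polymer $\gam$ blocks a set $\gam^+$. Depending on the model, either $\gam^+=\gam$ for all $\gam$, or $\gam^+$ is the closed neighborhood of $\gam$ for all $\gam$. Polymers $\gam$ and $\gam'$ are \emph{compatible} if $\gam^+\cap\gam'=\emptyset$; this relation is symmetric. For $U\subseteq V$ put
\[
\Xi(U)=\sum_{\Lambda}\prod_{\gam\in\Lambda}w_\gam ,
\]
where $\Lambda$ ranges over sets of pairwise compatible polymers contained in $U$. The empty set contributes $1$. Let $\Xi=\Xi(V)$, and let $\nu(\Lambda)=\Xi^{-1}\prod_{\gam\in\Lambda}w_\gam$ be the associated probability measure.

\subsection{Algorithms from a truncated recursion}

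\begin{lemma}\label{lem:alg}
Let $\theta>1$ and $K\ge2$. Suppose that for a connected set $\gam$ one can decide whether $\gam\in\cP$, and compute $w_\gam$, in time $K^{|\gam|}\poly(n)$. Suppose also that
\begin{equation}\label{eq:cond}
\sum_{\gam\ni v}|\gam^+|\,\theta^{|\gam|}\,w_\gam\le1\qquad\text{for every }v\in V.
\end{equation}
Let $\delta\in(0,1)$ and $L=\lceil\log_\theta(4n/\delta)\rceil$. In time $(dK)^{O(L)}\poly(n)$ one can deterministically compute a $\delta$-relative approximation of $\Xi$, and one can sample from $\nu$ with total variation error at most $\delta$. The sample contains only polymers of size at most $L$.
\end{lemma}

\begin{proof}
For $v\in U$, split the sum $\Xi(U)$ according to the polymer, if any, that contains $v$:
\begin{equation}\label{eq:rec}
\Xi(U)=\Xi(U-v)+\sum_{\gam:\,v\in\gam\subseteq U}w_\gam\,\Xi(U\setminus\gam^+).
\end{equation}
Hence the ratio $R(U,v)=\Xi(U-v)/\Xi(U)$ satisfies
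\[
R(U,v)=\Bigl(1+\sum_{\gam:\,v\in\gam\subseteq U}a_\gam\Bigr)^{-1},
\qquad\text{where}\quad
a_\gam=w_\gam\frac{\Xi(U\setminus\gam^+)}{\Xi(U-v)}\le w_\gam .
\]
By~\eqref{eq:cond}, $R(U,v)\in[1/2,1]$. Deleting the vertices of $\gam^+$ from $U-v$ in a fixed order expresses $a_\gam$ as $w_\gam$ times a product of at most $|\gam^+|$ ratios $R(U',v')$.

For integers $\ell\ge0$, define $R_\ell(U,v)=(1+\sum_\gam\hat a_\gam)^{-1}$ recursively. If $|\gam|>\ell$ then $\hat a_\gam=0$. Otherwise $\hat a_\gam$ is the product expression for $a_\gam$ with each $R$ replaced by $R_{\ell-|\gam|}$. We show by induction on $\ell$ that
\begin{equation}\label{eq:err}
|R(U,v)-R_\ell(U,v)|\le\sum_\gam|a_\gam-\hat a_\gam|\le\theta^{-\ell}.
\end{equation}
The first inequality holds because $1/(1+x)$ is $1$-Lipschitz on $[0,\infty)$. The second follows from~\eqref{eq:cond} once we know that $|a_\gam-\hat a_\gam|\le|\gam^+|\theta^{|\gam|-\ell}w_\gam$. For $|\gam|>\ell$ this is true since $a_\gam\le w_\gam$. For $|\gam|\le\ell$ it is true by induction, since the error in a product of numbers in $[0,1]$ is at most the sum of the errors in the factors.

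To evaluate $R_\ell$ we examine, for each $1\le k\le\ell$, at most $(4d)^k$ sets of size $k$. Each needs one weight and at most $(d+1)k$ calls to $R_{\ell-k}$. By induction the total time is $(dK)^{O(\ell)}\poly(n)$.

\emph{Counting.} Deleting all vertices in turn writes $1/\Xi$ as a product of $n$ ratios $R$. By~\eqref{eq:err}, replacing $R$ by $R_L$ multiplies each ratio by a number within $2\theta^{-L}\le\delta/(2n)$ of $1$. This gives a $\delta$-relative approximation.

\emph{Sampling.} Start with $U=V$, and while $U$ is nonempty let $v$ be its first vertex. With probability proportional to $1$, delete $v$ from $U$. With probability proportional to $a_\gam$, output $\gam$ and delete $\gam^+$ from $U$. By~\eqref{eq:rec}, this samples exactly from $\nu$ in at most $n$ steps. Now use instead the numbers $\hat a_\gam$ computed for $R_L(U,v)$. By~\eqref{eq:tv} and~\eqref{eq:err}, each step changes by at most $\theta^{-L}$ in total variation, so the total error is at most $n\theta^{-L}\le\delta$.
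\end{proof}

\subsection{The two regimes}\label{sec:regimes}

It suffices to prove Theorem~\ref{thm:main} for $\eps<1$. For $d\ge4$ and $q\ge d^{21}$ we have
\[
\beta_o=\frac2d\ln(q-1)+\ln\frac{1-(q-1)^{-1}}{1-(q-1)^{2/d-1}}=\frac{2\ln q}{d}+O(q^{-1/2}).
\]
Thus $\beta_o=(2+o(1))\ln q/d$ as $d\to\infty$, uniformly in $q\ge d^{21}$. If $d_0(\eps)$ is large enough, every $\beta$ in Theorem~\ref{thm:main} therefore satisfies
\[
\beta\ge\frac{(2+\eps)\ln q}{d}\qquad\text{or}\qquad\beta\le\frac{(2-\eps)\ln q}{d+1}.
\]
Propositions~\ref{prop:low} and~\ref{prop:high} cover these two cases. Their lower bounds on $q$ in terms of $\eps$ also hold for large $d_0(\eps)$, so together they prove Theorem~\ref{thm:main}.

\section{Low-temperature algorithms}\label{sec:low}

Let $d\ge4$. Both classes of graphs in Theorem~\ref{thm:main} satisfy
\begin{equation}\label{eq:cut}
\nabla_A\ge 3d/2\qquad\text{whenever }2\le|A|\le n/2.
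\end{equation}
In fact $\nabla_A\ge2d-2$. To see this, put $a=|A|$. In a $2$-expander, use expansion if $a\ge d-1$, and use $\nabla_A\ge a(d+1-a)$ otherwise. In a triangle-free $1$-expander, use expansion if $a\ge2d-2$. Otherwise Mantel's theorem~\cite{Man07} gives $e_A\le a^2/4$, so $\nabla_A\ge da-a^2/2\ge2d-2$.

\begin{proposition}\label{prop:low}
Let $\eps\in(0,1)$, $\eta\ge1$, $d\ge4$, $q\ge\max\{d^{21},2^{4/\eps}\}$ and $\beta\ge(2+\eps)\ln q/d$. On $d$-regular $\eta$-expanders satisfying~\eqref{eq:cut}, there are an FPTAS for $Z_G(q,\beta)$ and a sampling scheme for $\mu_{G,q,\beta}$, each running in time $(n/\delta)^{O(d/(\eps\eta))}$.
\end{proposition}

We assume these hypotheses for the rest of the section, and set $\theta=q^{\eps\eta/(4d)}$.

\subsection{Polymer model}

For a coloring $\tau$ of a set $U\subseteq V$, let $\nm(\tau)$ count the non-monochromatic edges of $G[U]$. For a coloring $\sigma$ of $V$, put $W(\sigma)=e^{-\beta\nm(\sigma)}$, so that $Z_G(q,\beta)=e^{\beta dn/2}\sum_\sigma W(\sigma)$.

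The polymers are the connected sets of size at most $n/2$, the set $\gam^+$ is the closed neighborhood of $\gam$, and
\begin{equation}\label{eq:weight}
w_\gam=\sum_{\tau:\gam\to[q-1]}e^{-\beta(\nabla_\gam+\nm(\tau))}.
\end{equation}
Every polymer has $\nabla_\gam\ge d$ and $\nabla_\gam\ge\eta|\gam|\ge|\gam|$. In particular, Theorem~\ref{thm:enum} gives
\begin{equation}\label{eq:count}
\sum_{\gam\in\cP:\,\gam\ni v}d^{-6\nabla_\gam/d}\le1\qquad\text{for every }v\in V.
\end{equation}

Call a color $j$ a \emph{background} of $\sigma$ if every component of $G-\sigma^{-1}(j)$ has at most $n/2$ vertices. Let $N(\sigma)$ be the number of backgrounds of $\sigma$. A coloring with background $j$ is the same thing as a set of pairwise compatible polymers, each colored from $[q]\setminus\{j\}$. Each of its non-monochromatic edges meets exactly one of these polymers. So the colorings with background $j$ have total weight $\Xi$, and
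\begin{equation}\label{eq:qXi}
\sum_\sigma N(\sigma)W(\sigma)=q\,\Xi .
\end{equation}

The \emph{monochromatic components} of $\tau:U\to[q]$ are the components of the graphs $G[\tau^{-1}(j)]$. Call $\tau$ \emph{fragmented} if all of them have at most $n/2$ vertices, and define
\[
Y(U)=\sum_{\substack{\tau:U\to[q]\\ \text{fragmented}}}e^{-\beta(\nabla_U/2+\nm(\tau))} .
\]
The first of the following lemmas is the key estimate. The other two are its cases $U=\gam$ and $U=V$.

\begin{lemma}\label{lem:frag}
For every $U\subseteq V$ we have $Y(U)\le\theta^{-|U|}$.
\end{lemma}

\begin{lemma}\label{lem:cond}
The weights~\eqref{eq:weight} satisfy~\eqref{eq:cond}.
\end{lemma}

\begin{lemma}\label{lem:approx}
We have $\sum_\sigma|N(\sigma)-1|\,W(\sigma)\le q\,\theta^{-n}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
If $\theta^{-n}>\delta/4$, then $q^n<(4/\delta)^{4d/(\eps\eta)}$, and we count and sample exactly by listing all colorings. So assume $\theta^{-n}\le\delta/4$. By Lemma~\ref{lem:cond} we may apply Lemma~\ref{lem:alg} with $K=q$ and error $\delta/4$. The running time is as claimed, since $\ln(dq)/\ln\theta\le8d/(\eps\eta)$.

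By~\eqref{eq:qXi}, Lemma~\ref{lem:approx} and $\Xi\ge1$, the number $qe^{\beta dn/2}\,\Xi$ is a $\theta^{-n}$-relative approximation of $Z_G(q,\beta)$. Substituting the estimate of $\Xi$ gives the FPTAS.

To sample, draw $\Lambda$ from $\nu$ and a uniform color $j$. Give color $j$ to all vertices outside the polymers of $\Lambda$. Color each $\gam\in\Lambda$ independently by some $\tau:\gam\to[q]\setminus\{j\}$, chosen with probability proportional to $e^{-\beta\nm(\tau)}$. The result is $\sigma$ with probability $N(\sigma)W(\sigma)/(q\Xi)$. By~\eqref{eq:tv} and Lemma~\ref{lem:approx}, this law is within $\theta^{-n}$ of $\mu_{G,q,\beta}$. Using the approximate sampler for $\nu$ adds error at most $\delta/4$. Its polymers have size at most $L$, so each is colored by brute force in time $q^L\poly(n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:frag}}

We use induction on $|U|$, starting from $Y(\emptyset)=1$. The monochromatic components $C$ of a coloring $\tau$ of $U$ satisfy $\sum_C\nabla_C=\nabla_U+2\nm(\tau)$, with all boundaries taken in $G$. So $\tau$ contributes $\prod_Ce^{-\beta\nabla_C/2}$ to $Y(U)$.

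Fix $v\in U$. A fragmented coloring of $U$ is determined by the monochromatic component $C\in\cP$ containing $v$, the color of $C$, and a fragmented coloring of $U\setminus C$. Therefore
\[
Y(U)\le\sum_{\substack{C\in\cP\\ v\in C\subseteq U}}q\,e^{-\beta\nabla_C/2}\,Y(U\setminus C)
\le\theta^{-|U|}\sum_{\substack{C\in\cP\\ C\ni v}}q^{1-(1+\eps/4)\nabla_C/d}.
\]
The second step uses the induction hypothesis, the bound $\beta/2\ge(1+\eps/2)\ln q/d$, and the bound $\theta^{|C|}\le q^{\eps\nabla_C/(4d)}$ given by expansion.

It remains to show that the last sum is at most $1$. The term $C=\{v\}$ equals $q^{-\eps/4}\le1/2$. By~\eqref{eq:cut}, every other term is at most
\[
q^{1-\nabla_C/d}\le q^{-\nabla_C/(3d)}\le d^{-7\nabla_C/d}\le\tfrac12\,d^{-6\nabla_C/d}.
\]
By~\eqref{eq:count}, these terms add up to at most $1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:cond}}

Every coloring of a polymer $\gam$ is fragmented, so $w_\gam\le e^{-\beta\nabla_\gam/2}\,Y(\gam)$. Lemma~\ref{lem:frag} now gives
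\[
\theta^{|\gam|}w_\gam\le e^{-\beta\nabla_\gam/2}\le q^{-\nabla_\gam/d}\le d^{-21\nabla_\gam/d}.
\]
Also $|\gam^+|\le|\gam|+\nabla_\gam\le2\nabla_\gam\le d^{2\nabla_\gam/d}$, because $2dy\le d^{2y}$ for $y\ge1$. Hence~\eqref{eq:cond} follows from~\eqref{eq:count}. \qed

\subsection{Proof of Lemma~\ref{lem:approx}}

Suppose that $\sigma$ is not fragmented. Then it has a monochromatic component $C$ with $|C|>n/2$, say of color $j$. The color $j$ is a background, since fewer than $n/2$ vertices have other colors. No color $i\ne j$ is a background, since $C$ is a connected set in $G-\sigma^{-1}(i)$. Thus $N(\sigma)=1$.

Only fragmented colorings contribute to the sum, and each has $|N(\sigma)-1|\le q$. As $\nabla_V=0$, the sum is at most $q\,Y(V)\le q\,\theta^{-n}$. \qed

\section{Counting connected sets}\label{sec:enum}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Let every edge of $G$ open at an independent exponential time of rate $1$, and put $s=(\ln d)/d$. Fix a connected set $A\ni v$, and write $a=|A|$ and $b=\nabla_A$. We show that $A$ is the open cluster of $v$ at time $3s$ with probability at least $d^{-(2a+4b)/d}$. These events are disjoint for different $A$, so the theorem follows.

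Let $k_t$ be the number of components into which the open edges of $G[A]$ divide $A$ at time $t$. Let $X_t$ be the number of edges of $G[A]$ that join two different components. These edges are closed, each opens at rate $1$, and $k_t$ drops by one exactly when one of them opens. Hence $\frac{\mathrm d}{\mathrm dt}\E k_t=-\E X_t$.

Every nonempty set $C$ has $\nabla_C\ge d-|C|$, as one sees by looking at any one of its vertices. Summing over the $k_t$ components gives $2X_t+b\ge dk_t-a$, and so
\[
\frac{\mathrm d}{\mathrm dt}\,\E k_t\le-\frac d2\left(\E k_t-\frac{a+b}{d}\right).
\]
Since $k_0=a$, this yields $\E k_t\le(a+b)/d+ae^{-dt/2}$. In particular, $\E k_{2s}\le(2a+b)/d$.

Condition on the state at time $2s$. As $G[A]$ is connected, some $k_{2s}-1$ of its closed edges would join all the components together. Each of them opens by time $3s$ independently with probability $1-e^{-s}$. This is at least $1/d$, because $(1-1/d)^d\ge1/4\ge1/d$. By Jensen's inequality,
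\[
\mathbb P(k_{3s}=1)\ge\E\,d^{-k_{2s}}\ge d^{-\E k_{2s}}\ge d^{-(2a+b)/d}.
\]
Independently, all $b$ edges leaving $A$ are still closed at time $3s$ with probability $e^{-3sb}=d^{-3b/d}$. When both events occur, $A$ is the open cluster of $v$.
\end{proof}

\section{High-temperature algorithms}\label{sec:high}

\begin{proposition}\label{prop:high}
Let $\eps\in(0,1)$ and $d,q\ge2$, with $q^{\eps/2}\ge160\ln q$ and $0<\beta\le(2-\eps)\ln q/(d+1)$. On graphs of maximum degree at most $d$, there are an FPTAS for $Z_G(q,\beta)$ and a sampling scheme for $\mu_{G,q,\beta}$, each running in time $(n/\delta)^{O(\ln d)}$.
\end{proposition}

\begin{proof}
Put $p=e^\beta-1$. For nonempty $S\subseteq V$, let $c(S)$ be the sum of $p^{|F|}$ over the edge sets $F$ of connected spanning subgraphs of $G[S]$. The polymers are the connected sets with at least two vertices, with $\gam^+=\gam$ and $w_\gam=q^{1-|\gam|}c(\gam)$.

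We first recall the reduction to this model~\cite{FK72,ES88}. We have $e^{\beta m(\sigma)}=\sum_Fp^{|F|}$, where $F$ ranges over sets of edges that are monochromatic under $\sigma$. For a given $F\subseteq E$, the colorings that occur are those that are constant on the components of $(V,F)$. Grouping the sets $F$ by the vertex sets of their nontrivial components gives $Z_G(q,\beta)=q^n\,\Xi$. It also gives a way to sample from $\mu_{G,q,\beta}$: draw $\Lambda$ from $\nu$, and give an independent uniform color to each polymer of $\Lambda$ and to each remaining vertex. So it suffices to check the hypotheses of Lemma~\ref{lem:alg} with $K=3$ and $\theta=2$.

To compute $c(\gam)$, fix $u\in\gam$. For $u\in S\subseteq\gam$, classifying the edge sets of $G[S]$ by the component $T$ of $u$ gives
\[
e^{\beta e_S}=\sum_{T:\,u\in T\subseteq S}c(T)\,e^{\beta e_{S\setminus T}}.
\]
Solving for $c(S)$ in order of increasing $|S|$ takes time $3^{|\gam|}\poly(n)$.

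To verify~\eqref{eq:cond}, let $|\gam|=k$ and let $t_\gam$ be the number of spanning trees of $G[\gam]$. Note that $e_\gam\le\min\{\binom k2,dk/2\}\le(k-1)(d+1)/2$, using the first bound if $k\le d+1$ and the second otherwise. Every connected spanning subgraph contains a spanning tree, and $p/(1+p)=1-e^{-\beta}\le\beta$. Hence
\[
c(\gam)\le t_\gam\,p^{k-1}(1+p)^{e_\gam-k+1}\le t_\gam\bigl(\beta e^{\beta(d+1)/2}\bigr)^{k-1}.
\]
A vertex $v$ lies in at most $(4d)^{k-1}$ trees with $k$ vertices, so
\[
\sum_{\gam\ni v,\ |\gam|=k}w_\gam\le\left(\frac{4d\beta\,e^{\beta(d+1)/2}}{q}\right)^{k-1}\le\bigl(8q^{-\eps/2}\ln q\bigr)^{k-1}\le20^{1-k}.
\]
The left side of~\eqref{eq:cond} is therefore at most $\sum_{k\ge2}k\,2^k\,20^{1-k}=38/81<1$.
\end{proof}

By Section~\ref{sec:regimes}, this completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The proof of Lemma~\ref{lem:frag} shows why the exponent in $q\ge d^{21}$ does not depend on $\eps$. The distance from $\beta_o$ is needed only to pay for the factor $\theta^{|C|}$ and for the single term $C=\{v\}$. All the larger components, whose number involves powers of $d$, are paid for by the gap between $d$ and $3d/2$ in~\eqref{eq:cut}. Triangle-freeness is used only to verify~\eqref{eq:cut}. We have not optimized the exponent, and we do not address the window around $\beta_o$, which is also excluded in~\cite{CDF+24}.

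\end{document}
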